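\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{examples}[proposition]{Examples}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\hK}{\mathsf{h}\Kk}
\newcommand{\hMap}{\mathsf{hMap}(\Kk)}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\per}{per}
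\DeclareMathOperator{\HH}{HH}

\title{Hopf monoids with adjoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Larson--Sweedler theorem in any symmetric monoidal bicategory: a bimonoid whose structure $1$-cells have right adjoints admits an antipode if and only if its multiplication and its comultiplication are both naturally Frobenius. The fourth power of such an antipode is always isomorphic to the identity. Consequently, for $q^4\neq1$ no quantum group is categorified by a Hopf monoid in linear, dg or $p$-dg categories, and a similar obstruction applies to the six-vertex $R$-matrix. In characteristic zero, we further show that a finite abelian category with an exact Hopf structure is semisimple, and that a semisimple Hopf algebra with a smooth and proper Hopf categorification is an abelian extension.
\end{abstract}

\maketitle

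\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Much of the theory of finite-dimensional Hopf algebras rests on integrals. Larson and Sweedler \cite{LS} showed that a finite-dimensional bialgebra has an antipode precisely when it has a non-singular integral, in which case it is a Frobenius algebra. Radford \cite{Ra} then expressed the fourth power of the antipode through the difference between left and right integrals. These results have since been carried over to dualizable Hopf monoids in braided monoidal categories \cite{Ku,BKLT}.

There are two ways of raising the categorical level of a Hopf algebra. The first is to allow many objects, which gives the \emph{Hopf $\Vv$-categories} of \cite{BCV}. Buckley, Fieremans, Vasilakopoulou and Vercruysse \cite{BFVV1} defined \emph{oplax Hopf monoids} in a braided monoidal bicategory, and realized Hopf $\Vv$-categories as examples in a bicategory where Frobenius $\Vv$-categories appear as Frobenius pseudomonoids. They proved a Larson--Sweedler theorem for Hopf $\Vv$-categories with dualizable hom-objects in \cite{BFVV2}. At the end of \cite{BFVV1} they raise the question whether Hopf and Frobenius structures correspond to each other at the bicategorical level in general.

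The second way is to replace the underlying vector space by a category, and the structure maps by functors. Crane and Frenkel \cite{CF} proposed such objects as a source of four-dimensional topological field theories, and expected that quantum groups could be lifted in this manner; see also \cite{Ne}. The finite semisimple case is now understood through fusion $2$-categories \cite{DY,Gr}. It contains no quantum groups, since by Lu, Yan and Zhu \cite{LYZ} a finite-dimensional Hopf algebra whose structure constants, including those of the antipode, are non-negative comes from a factorization of a finite group. This positivity argument says nothing about triangulated categories, where signs are available, or about hopfological algebra \cite{Kh,KQ}, which was designed to supply roots of unity.

The present paper treats both problems by means of one hypothesis: the structure $1$-cells are \emph{maps}, that is, they have right adjoints. This holds automatically for functors between small enriched or dg categories, since a functor acquires a right adjoint when regarded as a bimodule. Our main result, Theorem~\ref{thm:main}, states that a bimonoid of maps has an antipode if and only if its multiplication and comultiplication, together with their adjoints, form two Frobenius pseudomonoids. Dualizability is a conclusion here rather than an assumption. Moreover, the antipode always satisfies
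\[ s^4\cong 1 .\]
For an antipode which is merely oplax, the Frobenius property can fail (Example~\ref{ex:oplax}).

It follows that the problem of Crane and Frenkel has a negative answer if the antipode is to be lifted along with the rest of the structure. For $q^4\neq1$, neither $U_q(\mathfrak g)$ nor the small quantum group $u_q(\mathfrak g)$ is the Grothendieck group of a Hopf monoid in linear, graded, dg or $p$-dg categories (Corollary~\ref{cor:nogo}). We also give a version which does not mention antipodes: the Reshetikhin--Turaev functor for the Jones polynomial cannot be lifted so that juxtaposition of tangles becomes the tensor product of categories (Corollary~\ref{cor:tangles}).

Under finiteness conditions, over an algebraically closed field of characteristic zero, more can be said. A finite abelian category with an exact Hopf structure is semisimple. A smooth and proper Hopf dg category is fractionally Calabi--Yau, and its Hochschild cohomology is a product of exterior algebras. If it categorifies a semisimple Hopf algebra, then that Hopf algebra is an abelian extension.

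The mechanism is that the right adjoint of an equivalence is its inverse. The fusion $1$-cell of a Hopf monoid therefore behaves like a multiplicative \emph{unitary}, and we obtain integrals in the way that Baaj and Skandalis \cite{BS} obtain Haar states from fixed vectors. The passage from integrals to the antipode is the classical one of \cite{LS,Ra,Ku}. The relation between duality and the Frobenius property for a single pseudomonoid is due to \cite{DMS,St,LF,LSW}.

Our results do not exclude categorifications of quantum groups as algebras or bialgebras only, nor those using a modified tensor product as in \cite{MR}. We also leave open whether a non-semisimple Hopf algebra with $S^4=\mathrm{id}$ can have a smooth and proper Hopf categorification.

Section~\ref{sec:prelim} collects the necessary background. Section~\ref{sec:integrals} constructs integrals from adjoints, in the many-object setting, and Section~\ref{sec:LS} contains the main theorem. The applications to quantum groups are in Section~\ref{sec:quantum}, and finite abelian and dg categories are studied in Section~\ref{sec:finite}.

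\section{Preliminaries}\label{sec:prelim}

We gather here the notions used below, mostly in the notation of \cite{BFVV1}. Throughout, $\Vv$ is a symmetric monoidal category and $\Kk$ is a symmetric monoidal bicategory. In both, the unit is $I$, the symmetry is $\sigma$, and associativity and unit constraints are suppressed.

\subsection{Hopf and Frobenius categories}

A \emph{semi-Hopf $\Vv$-category} $H$ is a category enriched in comonoids in $\Vv$. Its structure morphisms are
\begin{gather*}
m\colon H_{x,y}\ot H_{y,z}\to H_{x,z},\qquad j\colon I\to H_{x,x},\\
\delta\colon H_{x,y}\to H_{x,y}\ot H_{x,y},\qquad \eps\colon H_{x,y}\to I .
\end{gather*}
We omit indices when they are determined by the context. We also use element notation, such as $ab$ for $m$ and $h_1\ot h_2$ for $\delta$. Every variable occurs once in each expression, so that such an expression denotes a well-defined morphism of $\Vv$.

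An \emph{antipode} is a family $s\colon H_{x,y}\to H_{y,x}$ with $h_1s(h_2)=\eps(h)1_x$ and $s(h_1)h_2=\eps(h)1_y$. If it exists, $H$ is a \emph{Hopf $\Vv$-category}; the antipode is then unique, preserves identities and reverses products \cite{BCV}. Bimonoids and Hopf monoids are the one-object cases. The \emph{fusion morphisms} are defined on $H_{x,y}\ot H_{y,z}$ by
\[ V(a\ot b)=a_1\ot a_2b,\qquad W(a\ot b)=ab_1\ot b_2 . \]
The unit and counit axioms give
\begin{align}
(\eps\ot1)V&=m, & (1\ot\eps)V&=1\ot\eps, & V(1\ot j)&=\delta, & V(j\ot1)&=j\ot1,\label{eq:V}\\
(1\ot\eps)W&=m, & (\eps\ot1)W&=\eps\ot1, & W(j\ot1)&=\delta, & W(1\ot j)&=1\ot j.\label{eq:W}
\end{align}
If $H$ is Hopf, they have inverses $V^{-1}(a\ot b)=a_1\ot s(a_2)b$ and $W^{-1}(a\ot b)=as(b_1)\ot b_2$.

A \emph{Frobenius $\Vv$-category} \cite[\S7]{BFVV1} is a $\Vv$-category with a coassociative and counital family $d\colon H_{x,z}\to H_{x,y}\ot H_{y,z}$ such that $(1\ot m)(d\ot1)=dm=(m\ot1)(1\ot d)$ for all indices. In the one-object case, $dj$ is the coevaluation of a duality of $H$ with itself, and the evaluation is $m$ followed by the counit.

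\subsection{Maps in monoidal bicategories}

The objects of $\Kk$ and the isomorphism classes of its $1$-cells form a symmetric monoidal category $\hK$. A $1$-cell $f$ is a \emph{map} if it has a right adjoint $f^*$. Maps form a symmetric monoidal subcategory $\hMap$ of $\hK$ which contains all equivalences. By uniqueness of adjoints, the following hold in $\hK$ for maps $f,g$ and an equivalence $u$:
\begin{equation}\label{eq:rules}
(gf)^*=f^*g^*,\qquad (f\ot g)^*=f^*\ot g^*,\qquad u^*=u^{-1}.
\end{equation}

\begin{examples}\label{ex:K}\hfill
\begin{enumerate}
\item Small categories enriched in a complete and cocomplete closed symmetric monoidal category form a symmetric monoidal bicategory with profunctors as $1$-cells \cite{DS}. Every enriched functor, and more generally every functor into a Cauchy completion, is a map. This covers linear and graded linear categories.
\item Finite abelian categories over an algebraically closed field and left exact functors form a symmetric monoidal bicategory $\mathsf{Lex}$ under the Deligne product. Its maps are the exact functors.
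\item Small dg categories over a field $k$ form a symmetric monoidal bicategory $\mathsf{DG}$ whose hom-categories are the derived categories of bimodules \cite{To}. Its maps $A\to B$ are the bimodules which send the category $\per A$ of perfect modules into $\per B$.
\item Let $\mathcal E$ be a small rigid symmetric monoidal stable $\infty$-category, such as that of perfect graded complexes or the stable category of $p$-complexes \cite{Kh}. Take as objects the small stable $\mathcal E$-module categories, and as $1$-cells the colimit-preserving $\mathcal E$-linear functors between their ind-completions. Every exact $\mathcal E$-linear functor is then a map, see \cite[\S4]{HSS}.
\end{enumerate}
\end{examples}

\subsection{Pseudomonoids and their modules}

For a pseudomonoid $(A,m,j)$ in $\Kk$, let $\Mod_A$ be the bicategory of right pseudomodules, pseudomorphisms and their transformations, see \cite[\S3.2]{BFVV1}. We need three standard facts, and their analogues for left modules.
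\begin{enumerate}
\item[(M1)] A pseudomorphism has a right adjoint in $\Mod_A$ if and only if it is a map in $\Kk$ and the mate of its structure $2$-cell is invertible. If it is an equivalence in $\Kk$, then it is an equivalence in $\Mod_A$. This is doctrinal adjunction \cite{Ke}.
\item[(M2)] Free modules define a pseudofunctor $-\ot A\colon\Kk\to\Mod_A$, and restriction along $1\ot j$ is an equivalence $\Mod_A(X\ot A,Y\ot A)\simeq\Kk(X,Y\ot A)$. Composition corresponds to the Kleisli composition $(g',g)\mapsto(1\ot m)(g'\ot1)g$.
\item[(M3)] A strong morphism of pseudomonoids $\eps\colon A\to I$ induces a pseudofunctor from the full subbicategory of free modules to $\Kk$. It sends $X\ot A$ to $X$, and a Kleisli arrow $g\colon X\to Y\ot A$ to $(1\ot\eps)g$.
\end{enumerate}

A pseudomonoid for which $m$ and $j$ are maps is \emph{naturally Frobenius} if the two mates of its associativity constraint,
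\[ (1\ot m)(m^*\ot1)\Longrightarrow m^*m\Longleftarrow(m\ot1)(1\ot m^*), \]
are invertible. In this case $(A,m,j,m^*,j^*)$ is a Frobenius pseudomonoid \cite{LF,LSW}. By (M1), the condition says that $m\colon A\ot A\to A$ has a right adjoint both as a morphism of right modules and as a morphism of left modules.

Reversing $1$-cells and $2$-cells simultaneously preserves right adjoints. We call a pseudocomonoid naturally Frobenius if it is so as a pseudomonoid in $\Kk^{\mathrm{coop}}$.

\section{Integrals and adjoints}\label{sec:integrals}

The arguments of this section take place in a $1$-category and use no coherence axioms. We allow many objects, since Hopf $\Vv$-categories are the principal examples in \cite{BFVV1}.

\subsection{Integral pairs}

\begin{definition}\label{def:pair}
An \emph{integral pair} for a semi-Hopf $\Vv$-category $H$ consists of morphisms $\Lambda_{xy}\colon I\to H_{x,y}$ and $\lambda_x\colon H_{x,x}\to I$ such that
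\begin{align}
h\Lambda_{yz}&=\eps(h)\Lambda_{xz}, & \Lambda_{wx}h&=\eps(h)\Lambda_{wy} && (h\in H_{x,y}),\label{eq:I1}\\
\lambda_x(h_1)h_2&=\lambda_x(h)1_x, & h_1\lambda_x(h_2)&=\lambda_x(h)1_x && (h\in H_{x,x}),\label{eq:I2}
\end{align}
and $\lambda_x\Lambda_{xx}=1_I$.
\end{definition}

The next result is the unimodular case of the arguments of \cite{LS,Ra}; compare \cite{Ku,BKLT,BFVV2}. We include a proof, because the hom-objects are not assumed to be dualizable.

\begin{proposition}\label{prop:pair}
A semi-Hopf $\Vv$-category with an integral pair has an invertible antipode. For $h\in H_{x,y}$ and $\Lambda=\Lambda_{yx}$, it is given by
\begin{align}
s(h)&=\Lambda_1\,\lambda(h\Lambda_2)=\lambda(\Lambda_1h)\,\Lambda_2,\label{eq:s}\\
s^{-1}(h)&=\lambda(h\Lambda_1)\,\Lambda_2=\Lambda_1\,\lambda(\Lambda_2h).\label{eq:t}
\end{align}
Moreover $s^4=1$.
\end{proposition}

\begin{proof}
Denote the four expressions on the right by $s(h),s'(h),t(h),t'(h)$, in this order. Since $\delta$ is multiplicative,
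\[ h_1s(h_2)=(h\Lambda)_1\,\lambda\big((h\Lambda)_2\big)=\lambda(h\Lambda)1_x=\eps(h)1_x .\]
The same computation, with the other halves of \eqref{eq:I1} and \eqref{eq:I2} where appropriate, gives
\[ s'(h_1)h_2=\eps(h)1_y,\qquad h_2t(h_1)=\eps(h)1_x,\qquad t'(h_2)h_1=\eps(h)1_y .\]
Hence $s'(h)=s'(h_1)h_2s(h_3)=s(h)$, and $s$ is an antipode. Likewise $t'=t$, and this is an antipode for the opposite comultiplication.

Applying $s$ to $h_2t(h_1)=\eps(h)1_x$ gives $st(h_1)\,s(h_2)=\eps(h)1_x$, so that $st(h)=st(h_1)\,s(h_2)h_3=h$. Exchanging the two comultiplications gives $ts=1$. This proves \eqref{eq:s} and \eqref{eq:t}.

Now put $\Lambda'=\Lambda_{xy}$ and define $\nu\colon H_{x,y}\to H_{x,y}$ by $\nu(h)=\Lambda'_1\,\lambda(h\,s(\Lambda'_2))$. For $a\in H_{y,x}$, formula \eqref{eq:t} gives $\lambda(a\Lambda'_1)s(\Lambda'_2)=a$, and therefore
\[ \lambda(a\,\nu(h))=\lambda(a\Lambda'_1)\,\lambda(h\,s(\Lambda'_2))=\lambda(ha).\]
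Using this in the second expressions of \eqref{eq:t} and \eqref{eq:s}, we find
\[ s^{-1}\nu(h)=\Lambda_1\,\lambda(h\Lambda_2)=s(h),\qquad s\nu(h)=\lambda(h\Lambda_1)\,\Lambda_2=s^{-1}(h).\]
Thus $s^2=\nu=s^{-2}$.
\end{proof}

\begin{lemma}\label{lem:unique}
If $(\Lambda,\lambda)$ and $(\Lambda',\lambda')$ are integral pairs for a bimonoid in $\Vv$, then $\lambda'=\kappa\lambda$ and $\Lambda'=\kappa^{-1}\Lambda$ for an invertible scalar $\kappa\colon I\to I$.
\end{lemma}

\begin{proof}
By \eqref{eq:t},
\[ \lambda's^{-1}(h)=\lambda(h\Lambda_1)\lambda'(\Lambda_2)=\lambda'(\Lambda)\lambda(h),\qquad s^{-1}(\Lambda')=\lambda(\Lambda'\Lambda_1)\Lambda_2=\lambda(\Lambda')\Lambda .\]
Taking both pairs equal to $(\Lambda',\lambda')$ shows that $\lambda's^{-1}=\lambda'$ and $s^{-1}\Lambda'=\Lambda'$. So we may take $\kappa=\lambda'(\Lambda)$; indeed $\kappa\,\lambda(\Lambda')=\lambda'(\Lambda')=1$.
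\end{proof}

\subsection{Adjoints as integrals}

We now take $\Vv=\hK$. An ordinary Hopf algebra need not have an integral pair, even in finite dimension. In a bicategory, the adjoints of the unit and counit always provide one.

\begin{theorem}\label{thm:adjoints}
Let $H$ be a Hopf $\hK$-category in which all $j_x$ and $\eps_{xy}$ are maps. Then the following hold.
\begin{enumerate}
\item $\Lambda_{xy}=\eps_{xy}^*$ and $\lambda_x=j_x^*$ form an integral pair.
\item The antipode is invertible and $s^4=1$.
\item All $m$ and $\delta$ are maps, and $(H,m,j,m^*,j^*)$ is a Frobenius $\hK$-category.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The fusion morphisms are equivalences, so $V^*=V^{-1}$. Taking right adjoints in $(1\ot\eps)V=1\ot\eps$ gives $V^{-1}(1\ot\Lambda)=1\ot\Lambda$, that is, $V(1\ot\Lambda)=1\ot\Lambda$. Composing with $\eps\ot1$ and using \eqref{eq:V}, we obtain
\[ m(1\ot\Lambda)=\eps\ot\Lambda .\]
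Similarly, $V(j\ot1)=j\ot1$ gives $(\lambda\ot1)V^{-1}=\lambda\ot1$, hence $(\lambda\ot1)V=\lambda\ot1$. Precomposing with $1\ot j$, we obtain
\[ (\lambda\ot1)\delta=j\lambda .\]
These are the first halves of \eqref{eq:I1} and \eqref{eq:I2}. The second halves follow in the same way from \eqref{eq:W}. Finally $\lambda_x\Lambda_{xx}=(\eps_{xx}j_x)^*=1_I$.

(2) This follows from (1) and Proposition~\ref{prop:pair}.

(3) By \eqref{eq:V}, both $m$ and $\delta$ are composites of maps. Taking right adjoints of the associativity and unit laws shows that $m^*$ is coassociative with counit $j^*$. From \eqref{eq:V}, \eqref{eq:W} and \eqref{eq:rules} we get
\begin{equation}\label{eq:mstar}
m^*=V^{-1}(\Lambda\ot1)=W^{-1}(1\ot\Lambda).
\end{equation}
The first formula reads $m^*(h)=\Lambda_1\ot s(\Lambda_2)h$, so $m^*m=(1\ot m)(m^*\ot1)$ by associativity. The second reads $m^*(h)=hs(\Lambda_1)\ot\Lambda_2$, so $m^*m=(m\ot1)(1\ot m^*)$.
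\end{proof}

\begin{remark}
The hypothesis on adjoints cannot be dropped. Any Hopf algebra is a Hopf monoid in the category of vector spaces, viewed as a bicategory with identity $2$-cells only, and its antipode may have infinite order.
\end{remark}

\section{The Larson--Sweedler theorem}\label{sec:LS}

We now bring in the $2$-cells. They allow us to strengthen Theorem~\ref{thm:adjoints}(3) and to prove its converse.

\subsection{Map bimonoids}

An \emph{oplax bimonoid} \cite[\S3.1]{BFVV1} is an object $H$ with a pseudomonoid structure $(m,j)$, a pseudocomonoid structure $(\delta,\eps)$, and four coherent $2$-cells $\theta,\theta_0,\chi,\chi_0$ in place of the bimonoid axioms.

\begin{definition}
A \emph{map bimonoid} in $\Kk$ is an oplax bimonoid for which $\theta,\theta_0,\chi,\chi_0$ are invertible and $m,j,\delta,\eps$ are maps. It is a \emph{map Hopf monoid} if the underlying bimonoid in $\hK$ has an antipode.
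\end{definition}

In a map bimonoid, $\eps$ is a strong morphism of pseudomonoids and $j$ is a strong morphism of pseudocomonoids. A map bimonoid in $\Kk$ is also one in $\Kk^{\mathrm{coop}}$, with the roles of $(m,j)$ and $(\delta,\eps)$ exchanged.

\begin{theorem}\label{thm:main}
For a map bimonoid $H$ in a symmetric monoidal bicategory, the following are equivalent.
\begin{enumerate}
\item $H$ is a map Hopf monoid.
\item The pseudomonoid $(H,m,j)$ and the pseudocomonoid $(H,\delta,\eps)$ are both naturally Frobenius.
\item $(\eps^*,j^*)$ is an integral pair in $\hK$.
\end{enumerate}
If these hold, then $H$ is self-dual in $\hK$, the antipode is an equivalence, and $s^4\cong1_H$.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Regard $H\ot H$ as the free right module on $H$. The $1$-cell $V=(1\ot m)(\delta\ot1)$ is the pseudomorphism corresponding to the Kleisli arrow $\delta$. It is an equivalence in $\Kk$, hence in $\Mod_H$ by (M1). The pseudomorphism $\eps\ot1$ has the right adjoint $\eps^*\ot1$ in $\Mod_H$, since $-\ot H$ is a pseudofunctor.

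The restrictions of $(\eps\ot1)V$ and of $m$ along $1\ot j$ are both isomorphic to $1_H$. By (M2), we have $m\cong(\eps\ot1)V$ in $\Mod_H$, so $m$ has a right adjoint there. The same argument with $W$ applies to left modules. Thus $(H,m,j)$ is naturally Frobenius. Applying this in $\Kk^{\mathrm{coop}}$ gives the claim for $(H,\delta,\eps)$.

(2)$\Rightarrow$(3). By assumption, $m\dashv m^*$ is an adjunction in $\Mod_H$ between the free modules on $H$ and on $I$. The corresponding Kleisli arrows are $1_H$ and $c=m^*j$. The pseudofunctor of (M3) preserves adjunctions, so $\eps\dashv(1\ot\eps)c$. Using left modules we similarly get $\eps\dashv(\eps\ot1)c$. Writing $c=c'\ot c''$ and $\Lambda=\eps^*$, this means that in $\hK$
\[ \Lambda=c'\,\eps(c'')=\eps(c')\,c''.\]
The Frobenius laws give $hc'\ot c''=m^*(h)=c'\ot c''h$. Applying $1\ot\eps$ and $\eps\ot1$ to this identity yields $h\Lambda=\eps(h)\Lambda$ and $\Lambda h=\eps(h)\Lambda$, which is \eqref{eq:I1}. The same argument in $\Kk^{\mathrm{coop}}$ gives \eqref{eq:I2} for $\lambda=j^*$, and $\lambda\Lambda=(\eps j)^*=1$.

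(3)$\Rightarrow$(1) and the assertions about $s$ are Proposition~\ref{prop:pair}. Self-duality holds for every Frobenius monoid in $\hK$.
\end{proof}

\begin{corollary}\label{cor:rigid}
If $H$ is a map Hopf monoid, every map $x\colon I\to H$ has a left and a right dual in the monoidal category $\Kk(I,H)$.
\end{corollary}

\begin{proof}
Under the monoidal equivalence $\Kk(I,H)\simeq\Mod_H(H,H)$ of (M2), $x$ corresponds to $m(x\ot1)$. Both factors have right adjoints in $\Mod_H$, which gives one dual. Left modules give the other.
\end{proof}

\subsection{Oplax antipodes}

Let $f\odot g=m(f\ot g)\delta$ be the convolution product on $\Kk(H,H)$. An \emph{oplax antipode} \cite[\S3.4]{BFVV1} is a $1$-cell $s$ with $2$-cells $\tau_1\colon1_H\odot s\Rightarrow j\eps$ and $\tau_2\colon s\odot1_H\Rightarrow j\eps$ such that
\[ s\odot\tau_1=\tau_2\odot s,\qquad \tau_1\odot1_H=1_H\odot\tau_2, \]
and these four $2$-cells are invertible. The Frobenius conditions measure the difference between this notion and an antipode in the usual sense.

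\begin{corollary}
Let $H$ be a map bimonoid with an oplax antipode. Then $\tau_1$ and $\tau_2$ are invertible if and only if $(H,m,j)$ and $(H,\delta,\eps)$ are naturally Frobenius.
\end{corollary}

\begin{proof}
If $\tau_1,\tau_2$ are invertible, then $H$ is a map Hopf monoid and Theorem~\ref{thm:main} applies. Conversely, by the same theorem $1_H$ is invertible under convolution. So $-\odot1_H$ and $1_H\odot-$ are equivalences, and they reflect the invertibility of $\tau_1$ and $\tau_2$.
\end{proof}

\begin{example}\label{ex:oplax}
Let $P$ be the poset $\{0<1\}$, with multiplication $\wedge$, unit $1$ and the diagonal as comultiplication. It is a map bimonoid, and a dualizable object, in the bicategory of categories and profunctors. The identity functor is an oplax antipode, with $\tau_1$ and $\tau_2$ given by $x\wedge x\le1$.

However, $(P,\wedge,1)$ underlies no Frobenius pseudomonoid at all. Its counit would be a functor $\lambda\colon P\to\mathsf{Set}$ for which $\lambda(x\wedge y)$ is an invertible profunctor from $P$ to $P^\op$. Since posets are Cauchy complete, this profunctor would come from the isomorphism $x\mapsto1-x$, so that $\lambda(x\wedge y)\cong P(1-x,y)$. Taking $(x,y)=(0,0)$ and $(0,1)$, the set $\lambda(0)$ would be both empty and non-empty.
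\end{example}

\section{Categorification of quantum groups}\label{sec:quantum}

We give two obstructions, one for Hopf algebras and one for $R$-matrices. Neither depends on the way in which categories are turned into vector spaces.

\subsection{Hopf algebras}

\begin{definition}
A \emph{decategorification} over a commutative ring $\Bbbk$ is a symmetric lax monoidal functor $D$ from $\hMap$ to $\Bbbk$-modules for which $\Bbbk\to D(I)$ is invertible. A map bimonoid $H$ \emph{categorifies} a bialgebra $B$ if $D(H)=B$, the morphism $B\ot B\to D(H\ot H)$ is invertible, and $D$ sends $m,j,\delta,\eps$ to the structure morphisms of $B$.
\end{definition}

In each of Examples~\ref{ex:K} with a linear base, one can take $D(A)=\Bbbk\ot_{K_0(I)}K_0(A)$ for the appropriate Grothendieck group. The quantum parameter usually enters through $K_0(I)$, as the class of a grading shift.

\begin{theorem}\label{thm:S4}
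If a bialgebra $B$ is categorified by a map Hopf monoid, then $B$ is a Hopf algebra whose antipode satisfies $S^4=\mathrm{id}$.
\end{theorem}

\begin{proof}
The antipode $s$ is an equivalence, hence a map, so $S=D(s)$ is defined. By naturality, $D(1\ot s)$ and $D(s\ot1)$ correspond to $1\ot S$ and $S\ot1$ under $B\ot B\cong D(H\ot H)$. Therefore $S$ is an antipode for $B$, and $S^4=D(s^4)=\mathrm{id}$.
\end{proof}

Only the isomorphism classes of the structure $1$-cells are used here. By Theorem~\ref{thm:adjoints}, the conclusion thus holds whatever coherence axioms one imposes, or none.

\begin{corollary}\label{cor:nogo}
Let $\Bbbk$ be a field, $\mathfrak g$ a simple Lie algebra and $q\in\Bbbk^\times$ with $q^4\ne1$. Then none of $U_q(\mathfrak g)$, $u_q(\mathfrak g)$ or their Borel subalgebras is categorified by a map Hopf monoid, in any symmetric monoidal bicategory. Equivalently, they are not categorified by a map bimonoid whose multiplication and comultiplication are naturally Frobenius.
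\end{corollary}

\begin{proof}
In each case, the generator $E_i$ of a short simple root satisfies $S^2(E_i)=q^{\pm2}E_i$, the sign depending on conventions. Apply Theorems~\ref{thm:S4} and~\ref{thm:main}.
\end{proof}

\subsection{\texorpdfstring{$R$}{R}-matrices}

One might try to avoid Corollary~\ref{cor:nogo} by lifting only the finite-dimensional representations of a quantum group, with their tensor products and braiding. The same phenomenon occurs there.

Let $A$ be an object of $\Vv$ with a duality $e\colon A^\circ\ot A\to I$, $n\colon I\to A\ot A^\circ$. The \emph{partial transpose} of an endomorphism $X$ of $A\ot C$ is the endomorphism
\[ X^t=(e\ot1\ot1)\,X_{24}\,(1\ot n\ot1) \]
of $A^\circ\ot C$, where $X_{24}$ acts on the second and fourth factors of $A^\circ\ot A\ot A^\circ\ot C$. The assignment $X\mapsto X^t$ is a bijection. We call $R$ \emph{biinvertible} if $R$ and $R^t$ are invertible, and then define $\widetilde R$ by $\widetilde R^{\,t}=(R^t)^{-1}$. If $\widetilde R$ is invertible we put
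\[ \Theta(R)=\widetilde R^{\,-1}. \]
These notions are independent of the chosen duality, and are preserved by symmetric strong monoidal functors.

\begin{theorem}\label{thm:R}
Let $A$ be dualizable in $\hMap$, and let $R$ be a biinvertible endomorphism of $A\ot C$. Then $\Theta(R)$ is defined and biinvertible, and $\Theta^2(R)=R$.
\end{theorem}

\begin{proof}
Taking right adjoints of the triangle identities shows that $e'=n^*\sigma$ and $n'=\sigma e^*$ form another duality between $A$ and $A^\circ$. Hence there is an automorphism $g$ of $A$ in $\hK$ with $e'=e(1\ot g)$ and $n'=(g^{-1}\ot1)n$. Write $\gamma(X)=(g\ot1)X(g^{-1}\ot1)$. Since $\gamma(X)^t$ is conjugate to $X^t$, the operation $\gamma$ preserves biinvertibility.

For any map $X$, the rules \eqref{eq:rules} give
\[ (X^t)^*=(1\ot n^*\ot1)\,X^*_{24}\,(e^*\ot1\ot1). \]
The right hand side is the partial transpose of $X^*$ with respect to $(e',n')$, which is $\gamma(X^*)^t$. If $X$ is biinvertible, the adjoints of $X$ and $X^t$ are their inverses, and so
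\begin{equation}\label{eq:tilde}
\widetilde X=\gamma(X^{-1}).
\end{equation}
In particular $\Theta(X)=\gamma(X)$, and therefore $\Theta^2(R)=\gamma^2(R)$.

Now $\widetilde R$ is invertible by \eqref{eq:tilde}, and its partial transpose is invertible by definition, with inverse $R^t$. We may thus apply \eqref{eq:tilde} to $X=\widetilde R$, which gives $R=\gamma(\widetilde R^{\,-1})=\gamma^2(R)$.
\end{proof}

Let $\mathsf{Tang}$ be the monoidal category of framed oriented tangles. Let $\mathrm{RT}$ be the Reshetikhin--Turaev functor \cite{RT} from $\mathsf{Tang}$ to vector spaces attached to the two-dimensional representation of $U_q(\mathfrak{sl}_2)$. It sends a crossing to a scalar multiple of $\sigma R(q,q-q^{-1})$, where in terms of matrix units
\[ R(q,z)=q\,(e_{11}\ot e_{11}+e_{22}\ot e_{22})+e_{11}\ot e_{22}+e_{22}\ot e_{11}+z\,e_{12}\ot e_{21}. \]

\begin{corollary}\label{cor:tangles}
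Let $\Bbbk$ be a field and $q^4\neq1$. There are no strong monoidal functor $F\colon\mathsf{Tang}\to\hMap$ and decategorification $D$ such that $DF$ is monoidally isomorphic to $\mathrm{RT}$.
\end{corollary}

\begin{proof}
Suppose there were. The object $A=F(+)$ is dualizable in $\hMap$, and we write the image of the crossing as $\sigma R$. Bending the ends of one strand of a crossing produces another crossing, which is an invertible tangle. Hence $R$ is biinvertible, and $\Theta^2(R)=R$. The functor $D$ is strong monoidal on tensor products of $F(+)$ and $F(-)$, and $\Theta$ commutes with non-zero scalars. So $\Theta^2$ fixes $R(q,q-q^{-1})$.

On the other hand, inverting a triangular $2\times2$ block gives
\[ R(q,z)^{-1}=R(q^{-1},-z),\qquad \widetilde{R(q,z)}=R(q^{-1},-q^{-2}z). \]
Thus $\Theta^2(R(q,z))=R(q,q^{-4}z)$. It follows that $(q^{4}-1)(q-q^{-1})=0$, a contradiction.
\end{proof}

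\section{Finite Hopf monoids}\label{sec:finite}

In this last section $k$ is an algebraically closed field of characteristic zero. We write $\one$ for the unit object of a Hopf monoid $H$, and $\boxtimes$ for the external product of objects. We use the theorem of Cartier and Kostant \cite{Ko} in the following form: a finite-dimensional supercommutative Hopf superalgebra over $k$ is isomorphic, as a superalgebra, to $k^N\ot\bigwedge P$ with $P$ odd.

\subsection{Abelian categories}

\begin{theorem}\label{thm:abelian}
Every map Hopf monoid $H$ in $\mathsf{Lex}$ is a semisimple category.
\end{theorem}

\begin{proof}
Every object of $H$ is a map $I\to H$. By Corollary~\ref{cor:rigid}, $H$ is therefore a finite multitensor category. Hence $\one=\bigoplus_a\one_a$ is a sum of non-isomorphic simple objects, which are orthogonal idempotents for the tensor product, and $H=\bigoplus_{a,b}\one_a\ot H\ot\one_b$ \cite[\S4.3]{EGNO}.

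The functor $\eps$ is exact and monoidal. So there is exactly one index $e$ with $\eps(\one_e)\ne0$, and $\eps$ vanishes on all components other than $H_e=\one_e\ot H\ot\one_e$. It is faithful on $H_e$, because the evaluation of a non-zero object of $H_e$ is an epimorphism onto $\one_e$. By Tannaka reconstruction \cite[\S5.3]{EGNO}, $H_e$ is the category of modules over the finite-dimensional Hopf algebra $\End(\eps)$. This algebra is commutative, since $\eps$ is the unit object of the convolution monoidal category $\mathsf{Lex}(H,I)$. It is thus a product of copies of $k$, and $\one_e$ is projective.

The object $\delta(\one_e)$ is a summand of $\one\boxtimes\one$, so it equals $\bigoplus_{(a,b)\in T}\one_a\boxtimes\one_b$ for a set $T$ of pairs. The antipode axiom gives $\bigoplus_{(a,b)\in T}\one_a\ot s(\one_b)\cong\one$, so every index occurs as the first entry of a pair in $T$.

Let $Q$ be a projective cover of $\one$. Then $\one_e\boxtimes Q$ is projective, and hence so is
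\[ V(\one_e\boxtimes Q)\cong\bigoplus_{(a,b)\in T}\one_a\boxtimes(\one_b\ot Q). \]
Each $\one_b\ot Q$ is non-zero, as it surjects onto $\one_b$. If $M\boxtimes N$ is projective and $N\ne0$, then $M$ is projective, as one sees by restricting to the first tensor factor. Hence every $\one_a$ is projective. A multitensor category with projective unit is semisimple \cite[\S4.2]{EGNO}.
\end{proof}

\begin{remark}
The theorem fails in characteristic $p$. Coherent sheaves on a non-reduced finite group scheme, with convolution as multiplication and direct image along the diagonal as comultiplication, form a counterexample.
\end{remark}

\subsection{Smooth and proper dg categories}

A dg category is \emph{smooth and proper} if it is Morita equivalent to a dg algebra which has finite-dimensional total cohomology and is perfect as a bimodule over itself. We use the following facts \cite{TV,Sh}. Such a category $A$ has a Serre functor $\Se_A$, which is an equivalence, commutes with equivalences and satisfies $\Se_{A\ot A'}\cong\Se_A\ot\Se_{A'}$. The Serre functor of $A^\op\ot A$ sends the diagonal bimodule $\Delta$ to the bimodule representing $\Se_A^2$. A map $f\colon A\to A'$ between smooth and proper categories also has a left adjoint $f^!$, both adjoints are maps, and
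\[ f^*\cong\Se_A\,f^!\,\Se_{A'}^{-1}. \]
We write $\End^*$ for graded endomorphism algebras, so that $\HH^*(A)=\End^*(\Delta)$.

\begin{theorem}\label{thm:dg}
Let $H$ be a smooth and proper map Hopf monoid in $\mathsf{DG}$, with Serre functor $\Se$, and let $\Lambda=\eps^*\in\per H$.
\begin{enumerate}
\item There is an integer $d$ such that $\Se\one\cong\one[d]$, $\Se\Lambda\cong\Lambda[d]$ and $\Se^2\cong[2d]$.
\item $\HH^*(H)\cong\End^*(\Lambda)\ot\End^*(\one)$. As a superalgebra this is $k^N\ot\bigwedge P$, for some $N\geq1$ and some odd vector space $P$.
\item If the Euler characteristic of $\HH^*(H)$ is non-zero, then $\per H\simeq(\per k)^N$.
\end{enumerate}
\end{theorem}

\begin{proof}
The $1$-cell $m^*j$ is the coevaluation of a self-duality of $H$, while $\Delta$ is the coevaluation of the duality between $H$ and $H^\op$. So there is an equivalence $\phi\colon H^\op\to H$ with $(\phi\ot1)\Delta\cong m^*j$. By \eqref{eq:mstar}, the equivalence $\Phi=V(\phi\ot1)$ satisfies
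\begin{equation}\label{eq:diag}
\Phi(\Delta)\cong\Lambda\boxtimes\one .
\end{equation}

(1) Reversing the $2$-cells of $\mathsf{DG}$ exchanges left and right adjoints and leaves the homotopy category unchanged. By Theorem~\ref{thm:adjoints}, $(\eps^!,j^!)$ is therefore also an integral pair. The invertible scalars are the shifts of $k$, so Lemma~\ref{lem:unique} gives $j^!\cong j^*[d]$ and $\eps^!\cong\Lambda[-d]$ for some $d$.

Now $\Lambda\cong\Se\eps^!$ yields $\Se\Lambda\cong\Lambda[d]$. Similarly $j^*\Se\cong j^!\cong j^*[d]$ yields $\Se\one\cong\one[d]$, since $j^*$ is represented by $\one$. The Serre functor of $H\ot H$ thus shifts $\Lambda\boxtimes\one$ by $2d$. By \eqref{eq:diag}, that of $H^\op\ot H$ shifts $\Delta$ by $2d$, which says that $\Se^2\cong[2d]$.

(2) The first isomorphism follows from \eqref{eq:diag}. Put $E=\End^*(\one)$. The functor $m$ induces a morphism of graded algebras $E\ot E\to E$ whose restriction to each factor is bijective, by the unit laws. Hence $E$ is graded commutative.

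A $1$-cell $f\colon H^{\ot p}\to H^{\ot r}$ with $f(\one^{\boxtimes p})\cong\one^{\boxtimes r}$ induces an algebra morphism $E^{\ot p}\to E^{\ot r}$. Since elements of degree zero in $E^{\ot r}$ are central, this morphism does not depend on the chosen isomorphism, and depends only on the isomorphism class of $f$. The construction respects composition and tensor products. It applies to $m,j,\delta,\eps,s$, and by the unit laws $m$ induces the multiplication of $E$. So $E$ is a finite-dimensional supercommutative Hopf superalgebra.

Taking right adjoints of the Hopf monoid axioms shows that $(H,\delta^*,\eps^*,m^*,j^*,s^*)$ is again a Hopf monoid in the homotopy category, with unit $\Lambda$. The same argument then applies to $\End^*(\Lambda)$, and the theorem of Cartier and Kostant gives the claim.

(3) The hypothesis means that $P=0$. Homogeneous elements of non-zero degree are nilpotent, so $\HH^*(H)=k^N$ and $E$ are concentrated in degree zero. Serre duality for $\one$ then forces $d=0$.

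The idempotents of $\HH^0(H)$ decompose $H$ into orthogonal factors $H_1,\dots,H_N$ with $\HH^*(H_i)=k$. The diagonal bimodule $\Delta_i$ of $H_i$ is an exceptional object of $\per(H_i^\op\ot H_i)$, and by (1) it is fixed by the Serre functor. Its left and right orthogonals therefore agree, so it generates a direct factor. But $\HH^*(H_i^\op\ot H_i)=k$ by the K\"unneth formula, so there are no proper direct factors. Hence $\per(H_i^\op\ot H_i)\simeq\per k$.

Let $G$ be a generator of $\per H_i$ and $L=\End^*(G)$. Then $L^\op\ot L$ is the endomorphism algebra of a finite-dimensional graded vector space, so $L$ has no proper non-zero homogeneous ideals. By the graded Wedderburn theorem, $L$ is itself the endomorphism algebra of a graded vector space. Thus $G$ is a sum of shifts of a single exceptional object, and $\per H_i\simeq\per k$.
\end{proof}

\begin{example}
Let $Y$ be an abelian variety of dimension $g$. Perfect complexes on $Y$ form a smooth and proper map Hopf monoid under the tensor product and pullback along the group law. Here $\one=\mathcal O_Y$, the integral $\Lambda$ is the skyscraper sheaf at the origin, $d=g$ and $\dim P=2g$. So the hypothesis in (3) is needed.
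\end{example}

We conclude with the consequences for Hopf algebras. A matched pair of finite groups $(F,G,\triangleright,\triangleleft)$ determines the \emph{bicrossed product} Hopf algebra with basis $b_{g,x}$ for $g\in G$, $x\in F$, and
\begin{equation}\label{eq:bicross}
\begin{gathered}
b_{g,x}\,b_{h,y}=[\,h=g\triangleleft x\,]\;b_{g,xy},\qquad 1=\textstyle\sum_g b_{g,1},\\
\delta(b_{g,x})=\textstyle\sum_{uv=g}b_{u,\,v\triangleright x}\ot b_{v,x},\qquad \eps(b_{g,x})=[\,g=1\,],
\end{gathered}
\end{equation}
where a bracket equals $1$ if its condition holds and $0$ otherwise. The theorem of \cite{LYZ} states the following. If a finite-dimensional complex Hopf algebra has a basis in which all five structure maps have non-negative coefficients, then it is of this form, up to a positive rescaling of that basis.

More generally, a finite-dimensional Hopf algebra $B$ is an \emph{abelian extension} if it has a commutative Hopf subalgebra $K$ such that $K^+B=BK^+$ and $B/K^+B$ is cocommutative. Here $K^+$ is the augmentation ideal.

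\begin{theorem}
Let $B$ be a Hopf algebra over $k$ categorified by a smooth and proper map Hopf monoid $H$ in $\mathsf{DG}$, with $D=k\ot K_0(\per-)$. Then $B$ is finite-dimensional, and $B$ and $B^*$ are unimodular. If $B$ is semisimple, and in particular if $\dim B$ is odd, then $\per H\simeq(\per k)^{\dim B}$ and $B$ is an abelian extension.
\end{theorem}

\begin{proof}
The $1$-cells $\Lambda=\eps^*$ and $\lambda=j^*$ are maps, so $D$ sends them to an integral pair for $B$. Thus $B$ and $B^*$ have non-zero two-sided integrals. By \eqref{eq:s}, the antipode of $B$ is bijective of finite rank, so $B$ is finite-dimensional. If $\dim B$ is odd, the involution $S^2$ has non-zero trace, and $B$ is semisimple by \cite{LR}.

Suppose now that $B$ is semisimple. It is then also cosemisimple \cite{LR}, so $D(\eps\Lambda)$ and $D(\lambda j)$ are non-zero by Maschke's theorem \cite{LS}. By adjunction, these two scalars are the Euler characteristics of $\End^*(\Lambda)$ and $\End^*(\one)$. Theorem~\ref{thm:dg} gives $\per H\simeq(\per k)^N$, where necessarily $N=\dim B$.

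Every structure $1$-cell is now a matrix of finite-dimensional graded vector spaces. The entries of $j$ and $\eps$ have total dimension at most one, because $\End^*(\one)$ and $\End^*(\Lambda)$ are products of copies of $k$. The equivalence $V$ permutes the indecomposable objects up to shift, so by \eqref{eq:V} the same holds for the entries of $m$ and $\delta$.

Replacing each entry by its total dimension respects composition and tensor products. It therefore gives a complex Hopf algebra with non-negative structure constants, which by \cite{LYZ} is a rescaling of \eqref{eq:bicross}. Replacing each entry by its Euler characteristic gives $B$. Hence $B$ has a basis in which \eqref{eq:bicross} holds, except that each term may carry a sign.

The elements $b_{g,1}$ then span a commutative Hopf subalgebra $K$. Both $K^+B$ and $BK^+$ are spanned by the $b_{g,x}$ with $g\neq1$. In the quotient we have $\delta(b_{1,x})=\pm\, b_{1,x}\ot b_{1,x}$, so the quotient is cocommutative.
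\end{proof}

\end{document}
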